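\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\journal{\empty}

\begin{document}
\begin{frontmatter}
\title{Minimal speed and uniqueness of traveling waves in an acid-mediated invasion model with degenerate tumor diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the invasion fronts of the Gatenby--Gawlinski model with a general decreasing tumor diffusivity $D(u)$ that vanishes at $u=1$. Cao, Griette, Li and Wang recently constructed fronts with speeds $\theta\ge2\sqrt{rD(0)}$ when the acid toxicity $d_1$ exceeds one. For all positive values of the parameters, we prove that there is a number $\theta_*$, with $0<\theta_*<2\sqrt{rD(0)}$, such that a front of speed $\theta$ exists if and only if $\theta\ge\theta_*$. Each front is strictly monotone and unique up to translation. The tumor density decays exponentially when $\theta>\theta_*$ and doubly exponentially when $\theta=\theta_*$. We also find the leading term of $\theta_*$ for small tumor diffusion and for a large acid kinetic rate $c$. In the latter case $\theta_*^2\sim2d_1|D'(1)|/\ln c$, which accounts for the absence of a minimal speed in the reduced model of Gallay and Mascia. The main tool is a comparison lemma for wave profiles, which combines sliding in space with a differential inequality in a mass coordinate.
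\end{abstract}
\end{frontmatter}

\section{Introduction}
According to the acid-mediated invasion hypothesis, a tumor advances by producing an acid that destroys the surrounding tissue. Gatenby and Gawlinski \cite{GG} expressed this mechanism by the system
\begin{equation}\label{eq:model}
\begin{cases}
u_t=u(1-u)-d_1uw,\\[0.1cm]
v_t=(D(u)v_x)_x+rv(1-v),\\[0.1cm]
w_t=w_{xx}+c(v-w),
\end{cases}
\end{equation}
with $D(u)=D_0(1-u)$. Here $u$, $v$ and $w$ are the densities of healthy cells, tumor cells and acid. The positive constants $d_1$, $r$ and $c$ measure the toxicity of the acid, the growth of the tumor and the rate of the acid kinetics. As in \cite{CGLW}, we allow any diffusivity such that
\begin{enumerate}
\item[($H_1$)] $D\in C^1([0,1])$, $D'<0$ on $[0,1]$, and $D(1)=0$.
\end{enumerate}

Traveling waves of \eqref{eq:model} were first studied for small tumor diffusion, $D(u)=\varepsilon(1-u)$. Fasano, Herrero and Rodrigo \cite{FHR} used matched asymptotics to describe waves with speeds of order $\varepsilon^p$, $0\le p\le\frac12$. Davis, van Heijster, Marangell and Rodrigo \cite{DHMR} treated the cases $p=0$ and $p=\frac12$ by geometric singular perturbation theory. For $p=\frac12$, the tumor profile solves to leading order a Fisher--KPP equation with diffusivity $\varepsilon\min\{1,d_1/2\}$.

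In the formal limit $c\to\infty$, the third equation is replaced by $w=v$. For this reduced model, with $D(u)=1-u$ and $d_1\ne1$, Gallay and Mascia \cite{GM} proved that every positive number is the speed of a unique front. Thus the reduced model has no minimal speed. Related two-component models are studied in \cite{Colson,CD}.

Two nonperturbative results are available for the full system. Chen and Qi \cite{CQ} took $D(u)=1-u$, $c=r=1$ and $0<d_1<1$, and obtained existence and uniqueness for speeds $\theta>2\sqrt{d_1}$; we follow the account of their work in \cite{CGLW}. Cao, Griette, Li and Wang \cite{CGLW} proved that a monotone front exists under ($H_1$) when $d_1>1$ and $\theta\ge2\sqrt{rD(0)}$. Both thresholds equal $2\sqrt{rD(u_-)}$, where $u_-=\max\{1-d_1,0\}$ is the tissue density behind the front. These results leave open which smaller speeds occur, and whether the fronts of \cite{CGLW} are unique.

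We answer both questions for all $d_1,r,c>0$ and all $D$ satisfying ($H_1$). The set of speeds is a closed half-line $[\theta_*,\infty)$, and there is exactly one front for each speed. In contrast with the reduced model, $\theta_*$ is positive. It is always strictly smaller than $2\sqrt{rD(u_-)}$.

The main difficulty is that \eqref{eq:model} has no comparison principle. More acid means a larger diffusivity, and this raises the tumor density in some places and lowers it in others. To compare two fronts, we factor the Green operator of the acid equation into an average over the left half-line and an average over the right half-line. The right average and the tissue equation preserve order on right half-lines, which suits the sliding method \cite{BN}. The left average and the tumor equation preserve order when the cumulative tumor production is the independent variable. Lemma~\ref{lem:key} combines these two facts, and yields both uniqueness and the half-line structure of the set of speeds.

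Several ingredients come from earlier work. The integral formulas for the acid and tissue profiles appear in \cite{FHR,DHMR,CGLW}, and solving the three equations in turn to obtain a fixed point problem is the strategy of \cite{CQ,CGLW}. The cumulative production is, up to a factor, a phase variable in \cite{DHMR}, and its total gives the speed formula of \cite{GM}. Our results concern traveling waves only; we do not address their stability or the spreading of solutions of the Cauchy problem.

Section~\ref{sec:main} states the results. Section~\ref{sec:map} constructs a map whose fixed points are either waves or truncated profiles. Section~\ref{sec:existence} contains the comparison lemma and the classification of waves. Section~\ref{sec:speed} treats the two limits of the minimal speed.

\section{Preliminaries and main results}\label{sec:main}
Throughout the paper, ($H_1$) holds and $d_1,r,c>0$. We write $x_+=\max\{x,0\}$ and
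\[
u_-:=(1-d_1)_+,\qquad f(v):=rv(1-v),\qquad F(v):=\int_0^vf(s)\,ds.
\]
The healthy state is $(1,0,0)$. The invading state $(u_-,1,1)$ describes complete invasion if $d_1\ge1$ and coexistence if $d_1<1$. We look for solutions depending only on $z=x-\theta t$.

\begin{definition}\label{def:wave}
A traveling wave of speed $\theta\in\R$ is a continuous map $(U,V,W):\R\to[0,1]\times[0,\infty)^2$, with $V$ locally absolutely continuous, which solves
\begin{equation}\label{eq:tw}
\begin{cases}
\theta U'+U(1-U-d_1W)=0,\\[0.1cm]
(D(U)V')'+\theta V'+f(V)=0,\\[0.1cm]
W''+\theta W'+c(V-W)=0
\end{cases}
\end{equation}
in the sense of distributions and satisfies
\[
(U,V,W)(-\infty)=(u_-,1,1),\qquad (U,V,W)(+\infty)=(1,0,0).
\]
\end{definition}

No monotonicity is assumed. The characteristic roots of the acid equation are $-\lambda$ and $\nu$, where
\[
\lambda=\lambda(\theta):=\frac{\sqrt{\theta^2+4c}+\theta}{2},\qquad
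\nu=\nu(\theta):=\frac{\sqrt{\theta^2+4c}-\theta}{2}.
\]
Thus $\lambda\nu=c$ and $\lambda-\nu=\theta$. Note that $\lambda$ increases and $\nu$ decreases with $\theta$.

\begin{theorem}\label{thm:main}
There is a number $\theta_*$ with
\[
0<\theta_*<2\sqrt{rD(u_-)}\le2\sqrt{rD(0)}
\]
such that \eqref{eq:model} has a traveling wave of speed $\theta$ if and only if $\theta\ge\theta_*$. For each such $\theta$ the wave is unique up to translation. It is a classical solution of \eqref{eq:tw}, and on $\R$ it satisfies
\[
u_-<U<1,\quad 0<V<1,\quad 0<W<1,\qquad U'>0,\quad V'<0,\quad W'<0.
\]
\end{theorem}

The wave of minimal speed is distinguished by its leading edge.

\begin{theorem}\label{thm:tails}
Let $(U,V,W)$ be a traveling wave of speed $\theta$. If $\theta>\theta_*$, there is $A>0$ such that, as $z\to+\infty$,
\begin{equation}\label{eq:shallow}
V(z)\sim Ae^{-rz/\theta}.
\end{equation}
If $\theta=\theta_*$, there is $B>0$ such that, as $z\to+\infty$,
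\begin{equation}\label{eq:steep}
W\sim Be^{-\lambda z},\qquad
1-U\sim\frac{d_1B}{1+\theta\lambda}e^{-\lambda z},\qquad
\ln V\sim-\frac{\theta(1+\theta\lambda)}{\lambda d_1|D'(1)|B}e^{\lambda z}.
\end{equation}
\end{theorem}

The last theorem estimates the minimal speed. Put
\[
\Gamma:=\max_{0\le v\le1}\,(1-v)\,D\Bigl(\bigl(1-\tfrac{d_1}{2}(1+v)\bigr)_+\Bigr)\le D(u_-).
\]

\begin{theorem}\label{thm:speed}
\begin{enumerate}
\item[\rm(i)] We have $\theta_*<2\sqrt{r\Gamma}$. In particular, if $D(u)=D_0(1-u)$, then
\[
\theta_*<2\sqrt{rD_0\min\{1,d_1/2\}}.
\]
\item[\rm(ii)] Let $\theta_\varepsilon$ be the minimal speed when $D$ is replaced by $\varepsilon D$. Then
\[
\lim_{\varepsilon\to0}\frac{\theta_\varepsilon}{\sqrt\varepsilon}=2\sqrt{rD\bigl((1-d_1/2)_+\bigr)}.
\]
\item[\rm(iii)] With $D$, $d_1$ and $r$ fixed,
\[
\lim_{c\to\infty}\theta_*^2\ln c=2d_1|D'(1)|.
\]
\end{enumerate}
\end{theorem}

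For linear $D$, parts (i) and (ii) show that the Fisher--KPP speed suggested by \cite{FHR,DHMR} is a strict upper bound for all parameters and is asymptotically exact. Part (iii) shows that the minimal speed tends to zero in the limit leading to the model of \cite{GM}, but only logarithmically.

\section{Construction of the map}\label{sec:map}
We begin with the acid and tissue equations. Let $\theta>0$, and let $V:\R\to[0,1]$ be nonincreasing, with $V(-\infty)=1$ and $V(+\infty)=0$. Define
\begin{gather}
Y(z):=\int_0^\infty e^{-s}V\Bigl(z-\frac s\lambda\Bigr)ds,\qquad
W(z):=\int_0^\infty e^{-s}Y\Bigl(z+\frac s\nu\Bigr)ds,\label{eq:YW}\\
\frac1{U(z)}:=\int_0^\infty\exp\Bigl(-t+d_1\int_0^tW(z+\theta s)\,ds\Bigr)dt.\label{eq:U}
\end{gather}
The last integral converges because $W(+\infty)=0$. The function $Y$ is Lipschitz, $W$ and $U$ are $C^1$, and differentiation gives
\begin{equation}\label{eq:first-order}
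Y'=-\lambda(Y-V)\ \text{ a.e.},\qquad W'=-\nu(Y-W),\qquad \theta U'=U(U-1+d_1W).
\end{equation}
If $V$ is continuous, the first two equations imply the third equation of \eqref{eq:tw}. We set
\[
k(\theta):=\frac{d_1\nu}{(\lambda+\nu)(1+\theta\lambda)},\qquad
\kappa(\theta):=\frac{k(\theta)}{1+k(\theta)}\min_{[0,1]}|D'|.
\]
The function $\kappa$ is continuous on $[0,\infty)$, including at $\theta=0$, and $0<\kappa<D(0)$.

\begin{lemma}\label{lem:basic}
The function $Y$ is nonincreasing, $V\le Y\le1$, $0<W<Y$, $u_-<U<1$ and $W'<0<U'$. The pair $(U,W)$ tends to $(u_-,1)$ at $-\infty$ and to $(1,0)$ at $+\infty$. Moreover,
\begin{gather}
\frac{\nu}{\lambda+\nu}Y\le W\le\frac{1+V}{2},\qquad U>(1-d_1W)_+,\label{eq:bounds}\\
\frac1{U(z)}\ge1+d_1\int_0^\infty e^{-s}W(z+\theta s)\,ds,\qquad D(U)\ge\kappa(\theta)V,\label{eq:Dlower}\\
\int_z^{z'}V-\frac1\nu\le\int_z^{z'}W\le\int_z^{z'}V+\frac1\lambda\qquad(z<z').\label{eq:mass}
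\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:YW}, $Y$ is positive and nonincreasing, $V\le Y\le1$, and $Y$ and $W$ have the same limits as $V$. Hence $0<W<Y$ and $W'<0$. For $s\ge0$, the equation for $Y$ gives
\[
e^{-\lambda s}Y(z)\le Y(z+s)\le V(z)+e^{-\lambda s}\bigl(Y(z)-V(z)\bigr).
\]
Integrating against $\nu e^{-\nu s}ds$ and using $\nu<\lambda$, we obtain the bounds on $W$.

Since $0<W(z+\theta s)<W(z)$ for $s>0$, formula \eqref{eq:U} gives $(1-d_1W)_+<U<1$. Thus $U'>0$ and $U(+\infty)=1$. The limit $u=U(-\infty)$ satisfies $u\ge u_-$ and $u(u-1+d_1)=0$, so $u=u_-$.

The first inequality in \eqref{eq:Dlower} follows from $e^x\ge1+x$ and Fubini's theorem. Inserting $W(z+\theta s)\ge\frac{\nu}{\lambda+\nu}e^{-\lambda\theta s}Y(z)$, we find $1/U\ge1+kY$. Hence $1-U\ge kV/(1+k)$, which proves the second inequality. Finally, \eqref{eq:mass} follows by integrating $W-V=W'/\nu-Y'/\lambda$.
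\end{proof}

The splitting \eqref{eq:YW} gives a comparison principle on half-lines. The values of $V$ to the left of the half-line enter through a single number.

\begin{lemma}\label{lem:halfline}
Let $0<\theta_1\le\theta_2$, and let $Y_i,W_i,U_i$ be associated with $(\theta_i,V_i)$ as above. If $V_1\ge V_2$ on $[b,\infty)$ and $Y_1(b)\ge Y_2(b)$, then $Y_1\ge Y_2$ and $U_1\le U_2$ on $[b,\infty)$.
\end{lemma}

\begin{proof}
Since $\lambda_1\le\lambda_2$ and $Y_2\ge V_2$, we have $(Y_1-Y_2)'\ge-\lambda_1(Y_1-Y_2)$ a.e.\ on $[b,\infty)$. Hence $Y_1\ge Y_2$ there. As $Y_2$ is nonincreasing and $\nu_1\ge\nu_2$, \eqref{eq:YW} gives $W_1\ge W_2$ on $[b,\infty)$. As $W_2$ is decreasing and $\theta_1\le\theta_2$, \eqref{eq:U} then gives $U_1\le U_2$.
\end{proof}

We now enlarge the class of waves by allowing the tumor density to end with a jump.

\begin{definition}\label{def:profile}
A profile of speed $\theta>0$ and endpoint $\ell\in(-\infty,+\infty]$ is a function $V:\R\to[0,1]$ with $V(-\infty)=1$ and $V(+\infty)=0$ that has the following properties. On $I=\{z\in\R:z\le\ell\}$ it is $C^1$, with $0<V<1$ and $V'<0$. It vanishes outside $I$. The function
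\[
M(z):=\frac1\theta\int_z^\infty f(V(s))\,ds
\]
satisfies $M(-\infty)=1$, and, with $U$ given by \eqref{eq:YW}--\eqref{eq:U},
\begin{equation}\label{eq:flux}
D(U)V'=-\theta(V-M)\qquad\text{on }I.
\end{equation}
The profile is called truncated if $\ell<+\infty$.
\end{definition}

\begin{lemma}\label{lem:waves}
Every traveling wave has positive speed. The traveling waves are exactly the profiles with $\ell=+\infty$, together with the functions $W$ and $U$ given by \eqref{eq:YW}--\eqref{eq:U}.
\end{lemma}

\begin{proof}
A profile with $\ell=+\infty$ gives a classical traveling wave, by Lemma~\ref{lem:basic} and differentiation of \eqref{eq:flux}.

Conversely, consider a traveling wave of speed $\theta\in\R$. The homogeneous acid equation has no nonzero bounded solution, so $W$ is given by \eqref{eq:YW} and is positive. Suppose that $U(z_0)=1$. For $\theta=0$ this contradicts the first equation of \eqref{eq:tw}. For $\theta\ne0$ it gives $U'(z_0)\ne0$, contradicting $U\le1$. Hence $D(U)>0$, and both $V$ and $D(U)V'$ are $C^1$.

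At a critical point of $V$ we have $(D(U)V')'=-f(V)$. This excludes a maximum larger than $1$. Uniqueness for the initial value problem then gives $0<V<1$, and every critical point is a strict local maximum. Since $V(-\infty)=1$, such a point would be preceded by a local minimum. Therefore $V'<0$.

The function $\theta V+D(U)V'$ has derivative $-f(V)<0$. Since $V'$ tends to zero along sequences going to $\pm\infty$, this function decreases from $\theta$ to $0$. It follows that $\theta=\int_\R f(V)>0$ and that \eqref{eq:flux} holds.

Finally, $U>0$ by uniqueness, and $\theta(1/U)'=(1-d_1W)/U-1$. The nonzero solutions of the corresponding homogeneous equation are unbounded at $+\infty$. Hence $U$ is given by \eqref{eq:U}.
\end{proof}

For any profile, $M$ is a decreasing diffeomorphism from $(-\infty,\ell)$ onto $(0,1)$. We call $m=M(z)$ the mass coordinate, denote the inverse map by $z(m)$, and put
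\[
v(m):=V(z(m)),\qquad y(m):=Y(z(m)),\qquad a(m):=D(U(z(m))).
\]
Since $z'(m)=-\theta/f(v)$, we obtain
\begin{gather}
f(v)\,v'=\theta^2\,\frac{v-m}{a(m)},\qquad m<v(m)<1,\label{eq:v}\\
y'=\theta\lambda\,g(y,v),\qquad g(y,v):=\frac{y-v}{f(v)}=\frac1r\Bigl(\frac yv-\frac{1-y}{1-v}\Bigr).\label{eq:y}
\end{gather}
For $y\in[0,1]$, the function $g(y,v)$ is decreasing in $v\in(0,1)$. This property will be used twice.

Given $\kappa_0\in(0,D(0))$, define
\[
\mathcal K:=\{a\in L^1(0,1):\ a\text{ is nondecreasing and }\kappa_0m\le a(m)\le D(0)\}.
\]
This set is nonempty and convex, and it is compact by Helly's selection theorem.

\begin{lemma}\label{lem:scalar}
For $\theta>0$ and $a\in\mathcal K$, there is a unique locally Lipschitz function $v$ on $(0,1)$ with $m<v(m)<1$ that solves \eqref{eq:v} almost everywhere. It is strictly increasing, and it depends continuously on $(\theta,a)$ for locally uniform convergence.
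\end{lemma}

\begin{proof}
The equation reads $v'=-\theta^2g(m,v)/a(m)$, and its right-hand side increases with $v$. The distance between two solutions is therefore nondecreasing in $m$. It tends to $0$ as $m\to1$, which proves uniqueness.

Let $\theta_n\to\theta$ and $a_n\to a$ in $\mathcal K$, and let $v_n$ be corresponding solutions on intervals that exhaust $(0,1)$. The functions $F(v_n)$ are locally uniformly Lipschitz. Along a subsequence, $v_n$ thus converges locally uniformly to a nondecreasing function $v$ with $m\le v\le1$ and $F(v)'=\theta^2(v-m)/a$. If $v(m_0)=1$, then $v\equiv1$ on $[m_0,1)$, contrary to this equation. Hence $v<1$ and $v$ is locally Lipschitz. If $v(m_0)=m_0$, then $v'\le\frac12$ near $m_0$, contrary to $v\ge m$. So $v$ is the solution for $(\theta,a)$. This proves continuity.

For existence, solve the equation backward from $v_n(1-\frac1n)=1-\frac1{2n}$. On compact subintervals of $(0,1-\frac1n]$ we have $0<v_n'\le C(v_n-m)$ as long as $v_n>m$. By Gronwall's inequality, $v_n-m$ stays positive as $m$ decreases, and $v_n$ exists on $(0,1-\frac1n]$. The preceding argument provides a limit.
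\end{proof}

We can now define the map. Given $(\theta,a)$, let $v$ be as in Lemma~\ref{lem:scalar}, and set
\begin{equation}\label{eq:z}
z(m):=\theta\int_m^{1/2}\frac{ds}{f(v(s))},\qquad \ell:=z(0^+).
\end{equation}
Since $f(v(s))\le r(1-s)$, we have $z(1^-)=-\infty$. If $v(0^+)>0$, then $\ell<+\infty$. Define $V(z(m)):=v(m)$. When $\ell$ is finite, set $V(\ell):=v(0^+)$ and $V:=0$ on $(\ell,\infty)$. Then $V$ is nonincreasing, has the limits $1$ and $0$, and satisfies
\begin{equation}\label{eq:production}
\int_{z(m)}^\infty f(V)=\theta m.
\end{equation}
With $U$ given by \eqref{eq:YW}--\eqref{eq:U}, put
\[
T(\theta,a)(m):=D(U(z(m))).
\]

\begin{lemma}\label{lem:map}
Let $J\subset(0,\infty)$ be a compact interval and let $\kappa_0=\min_J\kappa$. Then $T$ maps $J\times\mathcal K$ continuously into $\mathcal K$, and the images of a convergent sequence converge pointwise. The fixed points of $T(\theta,\cdot)$ correspond exactly to the profiles of speed $\theta$ with $M(0)=\frac12$. Such a profile is a wave if and only if $v(0^+)=0$, and in that case
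\begin{equation}\label{eq:Fbound}
F(v(m))\le\frac{\theta^2m}{\kappa(\theta)},\qquad 0<m<1.
\end{equation}
Every $\theta>0$ is the speed of at least one profile.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}, $T(\theta,a)$ is increasing and $\kappa_0m\le\kappa(\theta)v\le T(\theta,a)\le D(0)$. Thus it belongs to $\mathcal K$.

Let $(\theta_n,a_n)\to(\theta,a)$. By Lemma~\ref{lem:scalar}, $v_n\to v$ and $z_n\to z$ locally uniformly on $(0,1)$. By monotonicity, $V_n(x)\to V(x)$ for $x<\ell$. If $x>\ell$ and $0<m<\frac12$, then $z_n(m)<(x+\ell)/2$ for large $n$, and \eqref{eq:production} gives
\[
\tfrac12(x-\ell)\,r\bigl(1-v_n(\tfrac12)\bigr)V_n(x)\le\theta_nm.
\]
As $m$ is arbitrary, $V_n(x)\to0$. Hence $V_n\to V$ almost everywhere, and $W_n\to W$ pointwise. This convergence is locally uniform because the $W_n$ are monotone and $W$ is continuous.

Choose $R$ with $d_1W(R)<\frac12$. For large $n$ we have $d_1W_n<\frac12$ on $[R,\infty)$, so dominated convergence in \eqref{eq:U} gives $U_n\to U$. Again the convergence is locally uniform. It follows that $T(\theta_n,a_n)\to T(\theta,a)$ pointwise and in $L^1$.

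A profile with $M(0)=\frac12$ gives a fixed point, by \eqref{eq:Dlower} and \eqref{eq:v}. Conversely, a fixed point $a$ is continuous, so $v$ is $C^1$ and \eqref{eq:flux} holds on $(-\infty,\ell)$. If $\ell$ is finite, then $|V'|\le\theta V/D(U(\ell))$ on this interval. Hence $V(\ell)=v(0^+)>0$, and \eqref{eq:flux} extends to $\ell$. So $V$ is a profile, and $\ell=+\infty$ exactly when $v(0^+)=0$. In that case, \eqref{eq:Fbound} follows by integrating \eqref{eq:v} and using $a\ge\kappa(\theta)v$.

Finally, Schauder's theorem states that a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point \cite[Theorem 11.1]{GT}. It applies to $T(\theta,\cdot)$.
\end{proof}

\section{Existence and uniqueness of traveling wave solutions}\label{sec:existence}
We must decide for which speeds the profile just obtained is a wave. For any profile, let $\rho:=M/V$. Then $0<\rho<1$ on $(-\infty,\ell)$ and $\rho(-\infty)=1$, while $\rho(\ell)=0$ if the profile is truncated. By \eqref{eq:flux},
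\begin{equation}\label{eq:rho}
\theta\rho'=\frac{\theta^2}{D(U)}\rho(1-\rho)-r(1-V).
\end{equation}
We call a wave \emph{shallow} if $\rho(+\infty)=1$ and \emph{steep} if $\rho(+\infty)=0$.

\begin{lemma}\label{lem:tails}
Every wave is shallow or steep. A shallow wave satisfies \eqref{eq:shallow}, and a steep wave satisfies \eqref{eq:steep}.
\end{lemma}

\begin{proof}
Since $D(U)\to0$ at $+\infty$, for each $\eta>0$ we have $\rho'\ge1$ whenever $z$ is large and $\eta\le\rho\le1-\eta$. Hence $\limsup_{z\to+\infty}\rho>0$ implies $\rho\to1$.

Suppose that $\rho\to1$. Since $f(V)$ is integrable, $V$ is integrable at $+\infty$. So are $W$ and $D(U)\le CW$, by \eqref{eq:mass} and \eqref{eq:bounds}. Write \eqref{eq:rho} as
\[
\theta^2\rho(1-\rho)=\theta D(U)\rho'+rD(U)(1-V).
\]
The integrals $\int_0^RD(U)\rho'$ are bounded, by integration by parts, because $D(U)$ is bounded and monotone. Thus $1-\rho$ is integrable at $+\infty$, and so is
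\[
(\ln M)'+\frac r\theta=-\frac r\theta\,\frac{1-\rho-V}{\rho}.
\]
Since $V\sim M$, this proves \eqref{eq:shallow}.

Suppose that $\rho\to0$. Then $(\ln V)'\sim-\theta/D(U)\to-\infty$, so $V$ decays faster than any exponential. Therefore $e^{\lambda z}Y(z)=\lambda\int_{-\infty}^ze^{\lambda s}V(s)\,ds$ has a finite positive limit, and \eqref{eq:YW} gives $W\sim Be^{-\lambda z}$ with $B>0$. As $\int_z^\infty W\to0$, \eqref{eq:U} yields
\[
\frac1{U(z)}-1\sim d_1\int_0^\infty e^{-s}W(z+\theta s)\,ds\sim\frac{d_1B}{1+\theta\lambda}e^{-\lambda z}.
\]
Now use $D(U)\sim|D'(1)|(1-U)$ and integrate $(\ln V)'\sim-\theta/D(U)$ to obtain \eqref{eq:steep}.
\end{proof}

\begin{lemma}\label{lem:trap}
Consider a truncated profile or a steep wave of speed $\theta$. Then $\theta^2<4r\Gamma$. Moreover, for $0<\eta\le\frac12$ and $z_0<\ell$,
\begin{equation}\label{eq:trap}
rD(U(z_0))\le\eta(1-\eta)\theta^2\quad\Longrightarrow\quad\rho(z_0)<\eta.
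\end{equation}
In particular, $\theta^2<4ra(\frac12)$.
\end{lemma}

\begin{proof}
In both cases $\rho$ goes from $1$ to $0$, so there is a point where $\rho=\frac12$ and $\rho'\le0$. There, \eqref{eq:rho} and \eqref{eq:bounds} give $\theta^2\le4r(1-V)D(U)<4r\Gamma$.

Assume the inequality on the left of \eqref{eq:trap}. Since $D(U)$ is decreasing, $\rho'>0$ at every $z\ge z_0$ where $\rho=\eta$. If $\rho(z_0)\ge\eta$, it follows that $\rho\ge\eta$ on $[z_0,\ell)$, which is impossible. The last assertion follows by taking $\eta=\frac12$, since $\rho>\frac12$ where $M=\frac12$.
\end{proof}

The next lemma is the main step. Subscripts indicate the profile to which a quantity belongs.

\begin{lemma}[Comparison of profiles]\label{lem:key}
Let $V_1$ be a wave of speed $\theta_1$, and let $V_2$ be a profile of speed $\theta_2\ge\theta_1$ with endpoint $\ell_2\ge0$. If
\[
V_1(0)=V_2(0)\qquad\text{and}\qquad V_1\ge V_2\ \text{ on }[0,\infty),
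\]
then $M_1(0)\le M_2(0)$.
\end{lemma}

\begin{proof}
Suppose not, and fix $0<\varepsilon<M_1(0)-M_2(0)$. Put $m_*:=M_1(0)$ and $v_*:=V_1(0)=V_2(0)$. We use mass coordinates, offset by $\varepsilon$ for the second profile. For $m\in[m_*,1)$, define $z_1(m)\le0$ and $z_2(m)<0$ by
\[
M_1(z_1(m))=m,\qquad M_2(z_2(m))=m-\varepsilon,
\]
and let $v_i:=V_i\circ z_i$ and $y_i:=Y_i\circ z_i$. By \eqref{eq:v} and \eqref{eq:y},
\begin{equation}\label{eq:pair}
v_1'=\frac{\theta_1^2(v_1-m)}{D(U_1(z_1))f(v_1)},\qquad
v_2'=\frac{\theta_2^2(v_2-m+\varepsilon)}{D(U_2(z_2))f(v_2)},\qquad
y_i'=\theta_i\lambda_i\,g(y_i,v_i).
\end{equation}
Consider the relatively closed set
\[
E:=\{m\in[m_*,1):\ v_1(m)\ge v_2(m)\ \text{ and }\ y_1(m)\ge y_2(m)\}.
\]
As $m\to1$, both $v_1$ and $y_1$ tend to $1$, whereas $v_2$ and $y_2$ have limits smaller than $1$ because of the offset. So $E$ is nonempty. On the other hand, $v_2(m_*)>V_2(0)=v_1(m_*)$. Hence $m_0:=\min E$ exists and $m_0>m_*$. Let $b_i:=z_i(m_0)$.

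We first examine the point $m_0$. Suppose that $v_1\ge v_2$ on some interval $[m_0-h,m_0]$ with $h>0$. We have $\theta_1\lambda_1\le\theta_2\lambda_2$ and $g(y_2,v_2)\ge0$, and $g$ decreases in its second argument. On this interval, therefore,
\[
(y_1-y_2)'\le\theta_1\lambda_1\bigl(g(y_1,v_1)-g(y_2,v_1)\bigr)=\frac{\theta_1\lambda_1}{f(v_1)}(y_1-y_2).
\]
Integrating backward from $m_0$ gives $y_1\ge y_2$ on $[m_0-h,m_0]$, contrary to the choice of $m_0$. No such interval exists, and so
\[
v_1(m_0)=v_2(m_0)=:v_0,\qquad v_1'(m_0)\ge v_2'(m_0).
\]
Since $\theta_1\le\theta_2$ and $\varepsilon>0$, \eqref{eq:pair} implies
\begin{equation}\label{eq:Dorder}
D(U_1(b_1))<D(U_2(b_2)).
\end{equation}

We next slide the first profile in space. Let $Z_i$ be the inverse of $V_i$ on $[v_*,v_0]$, so that $Z_i(v_*)=0$ and $Z_i(v_0)=b_i$. Set
\[
\gamma:=\min_{[v_*,v_0]}(Z_1-Z_2)\le0,
\]
and let $\bar v$ be a point where the minimum is attained. Write $\widetilde V_1:=V_1(\cdot+\gamma)$, and similarly $\widetilde Y_1,\widetilde U_1,\widetilde M_1$. By the definition of $\gamma$, $\widetilde V_1\ge V_2$ on $[b_2,0]$, with equality at $\bar z:=Z_2(\bar v)$. On $[0,\infty)$ we have $\widetilde V_1\ge V_1\ge V_2$. Moreover, $b_2+\gamma\le b_1$ and $m_0\in E$, so
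\[
\widetilde Y_1(b_2)\ge Y_1(b_1)\ge Y_2(b_2).
\]
Lemma~\ref{lem:halfline} now gives
\begin{equation}\label{eq:slid}
\widetilde Y_1\ge Y_2\quad\text{and}\quad D(\widetilde U_1)\ge D(U_2)\qquad\text{on }[b_2,\infty).
\end{equation}
If $\bar v=v_0$, then $b_2+\gamma=b_1$, and \eqref{eq:slid} contradicts \eqref{eq:Dorder}. Therefore $\bar v<v_0$ and $b_2<\bar z\le0$.

The function $\widetilde V_1-V_2$ is nonnegative on $[b_2,\bar z]$ and vanishes at $\bar z$. Taking left derivatives, we get $|\widetilde V_1'(\bar z)|\ge|V_2'(\bar z)|$. By \eqref{eq:flux} and \eqref{eq:slid},
\[
\theta_1\bigl(\bar v-\widetilde M_1(\bar z)\bigr)\ge\theta_2\bigl(\bar v-M_2(\bar z)\bigr)>0.
\]
Hence $\bar m:=\widetilde M_1(\bar z)\le M_2(\bar z)$. Since $\bar m=M_1(Z_1(\bar v))$, we have $m_*\le\bar m<m_0$ and $z_1(\bar m)=\bar z+\gamma$. Since $\bar m-\varepsilon<M_2(\bar z)$, we also have $z_2(\bar m)>\bar z$. It follows that
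\[
v_2(\bar m)\le V_2(\bar z)=v_1(\bar m),\qquad
y_2(\bar m)\le Y_2(\bar z)\le\widetilde Y_1(\bar z)=y_1(\bar m).
\]
Thus $\bar m\in E$, which contradicts $\bar m<m_0$.
\end{proof}

\begin{proposition}\label{prop:order}
Suppose that there is a wave of speed $\theta_1$. Then:
\begin{enumerate}
\item[\rm(a)] no truncated profile has speed $\theta_2\ge\theta_1$;
\item[\rm(b)] no steep wave has speed $\theta_2>\theta_1$;
\item[\rm(c)] the wave of speed $\theta_1$ is unique up to translation.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_1$ be a wave of speed $\theta_1$. For (a), translate a truncated profile $V_2$ so that $\ell_2=0$, and translate $V_1$ so that $V_1(0)=V_2(0)$. Lemma~\ref{lem:key} gives $0<M_1(0)\le M_2(0)=0$, a contradiction.

Now let $V_2$ be a wave of speed $\theta_2\ge\theta_1$. Let $Z_i:(0,1)\to\R$ be the inverse of $V_i$, and put $\tau:=Z_1-Z_2$. We claim that, if $\tau$ attains its infimum over $(0,\frac12]$, then $\theta_1=\theta_2$ and the two waves are translates.

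Indeed, after translations we then have $V_1(0)=V_2(0)\le\frac12$ and $V_1\ge V_2$ on $[0,\infty)$. Since $f$ is increasing on $[0,\frac12]$, Lemma~\ref{lem:key} gives
\[
\theta_2M_2(0)=\int_0^\infty f(V_2)\le\int_0^\infty f(V_1)=\theta_1M_1(0)\le\theta_1M_2(0).
\]
Hence $\theta_1=\theta_2$ and $V_1=V_2$ on $[0,\infty)$. On this half-line we deduce successively that $M_1=M_2$, that $U_1=U_2$ by \eqref{eq:flux}, and that $W_1=W_2$ and $Y_1=Y_2$ by \eqref{eq:first-order}. The functions $(U,V,M,W,Y)$ solve a first-order system that is locally Lipschitz for $0<U<1$. The two waves therefore coincide on $\R$, proving the claim.

By Lemma~\ref{lem:tails}, as $v\to0$ the inverse of a wave satisfies, for some constant $C$,
\begin{equation}\label{eq:inverse}
Z(v)=
\begin{cases}
\dfrac\theta r\ln\dfrac1v+C+o(1)&\text{if the wave is shallow},\\[0.3cm]
\dfrac1\lambda\ln\ln\dfrac1v+C+o(1)&\text{if the wave is steep}.
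\end{cases}
\end{equation}
If $\theta_2>\theta_1$ and $V_2$ is steep, then $\lambda_2>\lambda_1$, and \eqref{eq:inverse} gives $\tau(0^+)=+\infty$ whatever the type of $V_1$. The infimum is then attained, contrary to the claim. This proves (b).

If $\theta_1=\theta_2$, then \eqref{eq:inverse} shows that $\tau(0^+)$ exists in $[-\infty,+\infty]$. Consequently $\tau$ attains its infimum or its supremum over $(0,\frac12]$. Applying the claim, after exchanging the waves if necessary, proves (c).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:tails} and \ref{thm:speed}{\rm(i)}]
Let $\Theta$ be the set of wave speeds. By Lemma~\ref{lem:waves}, $\Theta\subset(0,\infty)$. By Lemmas~\ref{lem:map} and \ref{lem:trap}, $\Theta$ contains $[2\sqrt{r\Gamma},\infty)$. Letting $m\to1$ in \eqref{eq:Fbound} gives
\[
\theta^2\ge\frac r6\,\kappa(\theta),\qquad\theta\in\Theta.
\]
Since $\kappa$ is continuous and $\kappa(0)>0$, the number $\theta_*:=\inf\Theta$ is positive. For every $\theta>\theta_*$ there is a profile of speed $\theta$, and by Proposition~\ref{prop:order}(a) it is a wave.

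Take waves with speeds $\theta_n\downarrow\theta_*$, normalized by $M_n(0)=\frac12$. By the compactness of $\mathcal K$ and Lemma~\ref{lem:map}, a subsequence of the corresponding fixed points converges to a fixed point of $T(\theta_*,\cdot)$. The bound \eqref{eq:Fbound} passes to the limit and gives $v(0^+)=0$. Thus $\theta_*\in\Theta$, and $\Theta=[\theta_*,\infty)$. Uniqueness is Proposition~\ref{prop:order}(c). The regularity, bounds and monotonicity follow from Lemmas~\ref{lem:basic} and \ref{lem:waves}.

Waves with $\theta>\theta_*$ are shallow by Proposition~\ref{prop:order}(b). To see that the wave of speed $\theta_*$ is steep, take normalized profiles with speeds $\theta_n\uparrow\theta_*$, $\theta_n<\theta_*$. They are all truncated. Along a subsequence, $(a_n,v_n)$ converges pointwise to the pair $(a,v)$ of a profile of speed $\theta_*$. This profile is a wave by Proposition~\ref{prop:order}(a). If it were shallow, there would be an $m$ with
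\[
\frac{m}{v(m)}>\frac12,\qquad 4ra(m)<\theta_*^2.
\]
For large $n$, the same inequalities would hold with $v_n,a_n,\theta_n$, contrary to \eqref{eq:trap} with $\eta=\frac12$. So the wave is steep.

Theorem~\ref{thm:tails} now follows from Lemma~\ref{lem:tails}, and Lemma~\ref{lem:trap} gives $\theta_*^2<4r\Gamma\le4rD(u_-)$. Finally, if $D(u)=D_0(1-u)$, then
\[
\Gamma=D_0\max_{0\le v\le1}\min\bigl\{1-v,\ \tfrac{d_1}2(1-v^2)\bigr\}=D_0\min\{1,d_1/2\}.\qedhere
\]
\end{proof}

\section{Asymptotic behavior of the minimal speed}\label{sec:speed}
In this section all waves have minimal speed. They are therefore steep, and Lemma~\ref{lem:trap} applies to them.

\begin{proof}[Proof of Theorem~\ref{thm:speed}{\rm(ii)}]
Put $s_\varepsilon:=\theta_\varepsilon/\sqrt\varepsilon$. By Theorem~\ref{thm:main}, $s_\varepsilon\le2\sqrt{rD(0)}$, so $\theta_\varepsilon\to0$. Normalize the wave by $M_\varepsilon(0)=\frac12$, and write its diffusivity in the mass coordinate as $\varepsilon a_\varepsilon$. Then $v_\varepsilon$ solves \eqref{eq:v} with $(s_\varepsilon,a_\varepsilon)$ in place of $(\theta,a)$. By \eqref{eq:Dlower}, $a_\varepsilon\ge\kappa_0v_\varepsilon$ for small $\varepsilon$, with a fixed $\kappa_0>0$. Hence $a_\varepsilon\in\mathcal K$ and
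\[
F(v_\varepsilon(m))\le s_\varepsilon^2m/\kappa_0.
\]
In particular, $s_\varepsilon$ is bounded away from zero. By Lemma~\ref{lem:scalar}, every sequence $\varepsilon\to0$ has a subsequence along which $s_\varepsilon\to s>0$, $a_\varepsilon\to a$ and $v_\varepsilon\to v$. Here $v$ solves \eqref{eq:v} with $(s,a)$, and $v(0^+)=0$.

By \eqref{eq:z}, $z_\varepsilon(m)\to0$ for each $m$. Thus $V_\varepsilon\to1$ on $(-\infty,0)$ and $V_\varepsilon\to0$ on $(0,\infty)$. Since $\lambda,\nu\to\sqrt c$, the functions $W_\varepsilon$ converge locally uniformly to a continuous function that equals $\frac12$ at the origin. The lower bound on $U$ in \eqref{eq:bounds}, together with Fatou's lemma in \eqref{eq:U}, gives $U_\varepsilon(z_\varepsilon(m))\to(1-d_1/2)_+$. Therefore $a_\varepsilon$ converges pointwise to the constant
\[
a_0:=D\bigl((1-d_1/2)_+\bigr).
\]
Lemma~\ref{lem:trap} gives $s_\varepsilon^2<4ra_\varepsilon(\frac12)$, so $s^2\le4ra_0$.

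For the reverse inequality, put $\sigma:=s^2/(ra_0)$. Then $v'=\sigma(1-m/v)/(1-v)$ is bounded near $m=0$, so $q:=\limsup_{m\to0}v(m)/m$ lies in $[1,\infty)$. Integrating the equation from $0$, we find $q\le\sigma(1-1/q)$. Hence $q>1$ and $\sigma\ge q^2/(q-1)\ge4$. This shows that $s=2\sqrt{ra_0}$ for every subsequential limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}{\rm(iii)}]
Write $\theta=\theta_*$, $P:=1-U$ and $\delta_1:=|D'(1)|$. Since $\theta$ is bounded, $\lambda\sim\nu\sim\sqrt c$ as $c\to\infty$. Fix $\eta\in(0,\frac14)$. Below, $c$ is large and $C$ denotes positive constants that may depend on $\eta$ but not on $c$.

By Lemma~\ref{lem:trap}, there is a point $z_0$ with $rD(U(z_0))=\eta(1-\eta)\theta^2$, and $\rho<\eta$ on $[z_0,\infty)$. By ($H_1$),
\begin{equation}\label{eq:P0}
\theta^2/C\le P(z_0)\le C\theta^2.
\end{equation}
We shall use the tissue equation in the form
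\begin{equation}\label{eq:P}
-\theta P'=(1-P)(d_1W-P).
\end{equation}

We first prove the upper bound. Let $N(z):=\int_z^\infty V+1/\lambda$. By \eqref{eq:P} and \eqref{eq:mass}, $\theta P\le d_1N$. If $\delta$ is a constant such that $D(U)\le\delta P$ on $[z_0,\infty)$, then on this half-line
\[
-N'=V=\frac{D(U)|V'|}{\theta(1-\rho)}\le\frac{\delta d_1}{(1-\eta)\theta^2}N|V'|.
\]
Integrating $N'/N$ over $[z_0,\infty)$ and using \eqref{eq:P0}, we obtain
\[
\frac{\theta^3}{C}\le N(z_0)\le\frac1\lambda\exp\Bigl(\frac{\delta d_1}{(1-\eta)\theta^2}\Bigr),
\quad\text{so}\quad
\theta^2\ln\lambda\le\frac{\delta d_1}{1-\eta}+\theta^2\ln\frac C{\theta^3}.
\]
The choice $\delta=\max|D'|$ shows that $\theta\to0$. By \eqref{eq:P0}, we may then take $\delta=\delta_1+\eta$. As $\eta$ is arbitrary,
\begin{equation}\label{eq:upper}
\limsup_{c\to\infty}\theta^2\ln\lambda\le d_1\delta_1.
\end{equation}

For the lower bound, note that $W\ge V/3$ by \eqref{eq:bounds}. We claim that $V(z_0)\ge1-2\eta$. Otherwise there are points $z'<z''<z_0$ with $V(z')=1-\eta$ and $V(z'')=1-2\eta$. On $[z',z'']$ we have $W\ge\frac16$ and $|V'|\le\theta/D(U(z_0))\le C/\theta$. Thus $z''-z'\ge\theta/C$, and the first inequality in \eqref{eq:Dlower} gives $D(U(z'))\ge1/C$. Integrating \eqref{eq:v} from $M(z')$ to $1$ then yields $F(1)-F(1-\eta)\le C\theta^2$. This is false for large $c$, which proves the claim.

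Let $z_1>z_0$ be the point where $V=\eta$. On $[z_0,z_1]$ we have $P\le C\theta^2$ and $W\ge\eta/3$. Hence, on this interval,
\[
-\theta P'\ge(1-\eta)d_1W,\qquad D(U)\ge(1-\eta)\delta_1P.
\]
Put $S(z):=\int_z^{z_1}V-1/\nu$. By \eqref{eq:mass}, $\theta P\ge(1-\eta)d_1S$ on $[z_0,z_1]$. Regard $S$ as a function of the level $v=V(z)$. By \eqref{eq:flux},
\[
\frac{dS}{dv}=\frac V{|V'|}\ge\frac{D(U)}\theta.
\]
We estimate the right-hand side in two ways. First, \eqref{eq:Dlower} gives $D(U)\ge\eta\kappa(\theta)\ge1/(C\nu)$. At the level $v=2\eta$, therefore,
\[
S\ge-\frac1\nu+\frac1{C\theta\nu}\ge\frac1\nu.
\]
Second, $dS/dv\ge(1-\eta)^2d_1\delta_1S/\theta^2$. Integrating from $2\eta$ to $1-2\eta$ gives
\[
\frac1\nu\exp\Bigl(\frac{(1-\eta)^2(1-4\eta)d_1\delta_1}{\theta^2}\Bigr)\le S(z_0)\le C\theta^3\le1.
\]
As $\eta$ is arbitrary, $\liminf_{c\to\infty}\theta^2\ln\nu\ge d_1\delta_1$. Together with \eqref{eq:upper} and $\ln\lambda\sim\ln\nu\sim\frac12\ln c$, this completes the proof.
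\end{proof}

\end{document}
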